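\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[a4paper,scale={0.72,0.74},marginratio={1:1}]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eee}{\mathrm{e}}
\newcommand{\ddd}{\mathrm{d}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title[A short proof of the sample-path LDP for graphons]{A short proof of the sample-path large deviation principle for dynamic Erd\H{o}s-R\'enyi random graphs}
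\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let the edges of a graph on $n$ vertices appear and disappear independently, at fixed rates. Braunsteins, den Hollander and Mandjes showed that the resulting path of unlabelled graphons satisfies a large deviation principle (LDP) with rate $\binom{n}{2}$, governed by an action integral. We give a short proof of this theorem, for an arbitrary initial graphon and in the uniform topology. A single family of discrete-time exponential martingales delivers the lower bound, the upper bound and the formula for the rate function. The quotient by relabellings is handled by sorting the vertices once for the entire path. No finite-dimensional LDP, projective limit or stochastic calculus is needed.
\end{abstract}

\maketitle


\section{Introduction and main result}
\label{S1}

Section~\ref{S1.1} places the problem in context. Sections~\ref{S1.2} and~\ref{S1.3} set up the state space and the process, and Section~\ref{S1.4} contains the theorem. Section~\ref{S1.5} explains the idea of the proof and its relation to earlier arguments, and Section~\ref{S1.6} describes the remainder of the paper.


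\subsection{Motivation and background}
\label{S1.1}

The large deviation theory of dense random graphs starts with Chatterjee and Varadhan \cite{CV}, who proved an LDP for the Erd\H{o}s-R\'enyi random graph in the space of graphons. Inhomogeneous versions were obtained in \cite{DS}, \cite{M}, \cite{DM}, and a version with i.i.d.\ edge weights in \cite{DZ}.

Braunsteins, den Hollander and Mandjes \cite{BHM} added time to the picture. They let every edge evolve as a two-state Markov chain and proved an LDP for the whole trajectory of the graphon. Subsequent work on graphon-valued processes has addressed other regimes, such as fluctuations driven by vertex types \cite{BHM2} and switching rates that diverge with $n$ \cite{BBR}. We are not aware of a second proof of the main theorem of \cite{BHM}. Our aim is to give one that is short and elementary.


\subsection{Graphs and graphons}
\label{S1.2}

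A \emph{graphon} is a symmetric measurable function $[0,1]^2\to[0,1]$. We write $\W$ for the set of graphons, identified when equal almost everywhere. A simple graph $G$ on $[n]=\{1,\dots,n\}$ has an \emph{empirical graphon} $h^G$, whose value at $(x,y)$ is the indicator that $\lceil nx\rceil$ and $\lceil ny\rceil$ are adjacent. For $g\in L^1([0,1]^2)$, put
\begin{equation}
\|g\|_\square:=\sup_{S,S'\subseteq[0,1]}\Big|\int_{S\times S'}g\,\Big|\leq\|g\|_1 .
\end{equation}
An integral without a domain is over $[0,1]^2$. We write $g^{(n)}$ for the function obtained by averaging $g$ over each of the $n^2$ grid squares of side $1/n$, and recall that $\|g^{(n)}-g\|_1\to0$ as $n\to\infty$.

For $g,h\in\W$, let
\begin{equation}
d_\square(g,h):=\|g-h\|_\square,\qquad \delta_\square(g,h):=\inf_\sigma d_\square(g^\sigma,h),
\end{equation}
where $\sigma$ runs over the measure-preserving bijections of $[0,1]$ and $g^\sigma(x,y):=g(\sigma(x),\sigma(y))$. Identifying graphons at $\delta_\square$-distance zero gives the metric space $(\tilde\W,\delta_\square)$, and $\tilde h$ denotes the class of $h$. If $g=h^G$ and $\pi$ is a permutation of $[n]$, then $g^\pi$ is the empirical graphon of $G$ relabelled by $\pi$. It belongs to the same class as $g$.

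We use two textbook facts about deterministic graphs.
\begin{itemize}
\item[(F1)] \emph{Weak regularity} (\cite{FK}, \cite[Lemma 9.3]{L}). For every $\varepsilon>0$ there is a $K(\varepsilon)\in\NN$ with the following property. The vertex set of any graph $G$ can be partitioned into at most $K(\varepsilon)$ classes such that averaging $h^G$ over the products of these classes moves it by at most $\varepsilon$ in $d_\square$.
\item[(F2)] \emph{Choice of labels} (\cite[Lemma 5.3]{BCLSV}, \cite[Theorem 11.59]{L}). If $G_n$ has $n$ vertices, $g\in\W$ and $\delta_\square(h^{G_n},g)\to0$, then the $G_n$ can be relabelled such that $d_\square(h^{G_n},g)\to0$.
\end{itemize}


\subsection{Edge dynamics}
\label{S1.3}

Fix $\lambda,\mu,T\in(0,\infty)$, and abbreviate $N:=\binom n2$ and $\rho:=\max\{\lambda,\mu\}$. To each of the $N$ pairs $e$ of vertices in $[n]$ attach a Markov chain $(X_e(t))_{t\in[0,T]}$ on $\{0,1\}$ that jumps from $0$ to $1$ at rate $\lambda$ and from $1$ to $0$ at rate $\mu$. The chains are independent and their initial states are deterministic. Their transition probabilities satisfy
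\begin{equation}
\label{ptdef}
p_{01,t}=\lambda\tau_t,\qquad p_{10,t}=1-p_{11,t}=\mu\tau_t,\qquad
\tau_t:=\frac{1-\eee^{-(\lambda+\mu)t}}{\lambda+\mu}.
\end{equation}
Let $G_n(t)$ be the graph with edge set $\{e\colon X_e(t)=1\}$, and put $f_{n,t}:=h^{G_n(t)}$ and $f_n:=(f_{n,t})_{t\in[0,T]}$.

For a path $h=(h_t)_{t\in[0,T]}$ in $\W$, write $\tilde h:=(\tilde h_t)_{t\in[0,T]}$ and call $h$ a \emph{representative} of $\tilde h$. The random path $\tilde f_n$ lives in the space $\tilde D$ of c\`adl\`ag paths in $\tilde\W$, which carries the Skorohod topology and its Borel sigma-algebra. The uniform metric
\begin{equation}
\delta^\infty_\square(\tilde g,\tilde h):=\sup_{t\in[0,T]}\delta_\square(\tilde g_t,\tilde h_t)
\end{equation}
induces a finer topology on $\tilde D$. Its balls are Borel sets, since the supremum can be restricted to countably many times.


\subsection{Main theorem: sample-path LDP}
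\label{S1.4}

For $a\in[0,1]$ and $b,v\in\mathbb R$, define
\begin{equation}
\label{HLdef}
\cH(a,v):=\lambda(1-a)(\eee^v-1)+\mu a(\eee^{-v}-1),\qquad
\cL(a,b):=\sup_{v\in\mathbb R}\,[vb-\cH(a,v)].
\end{equation}
As a supremum of affine functions of $(a,b)$, one of which is zero, $\cL$ is convex, lower semi-continuous and non-negative. Let $\mathcal{AC}$ consist of the paths $h$ in $\W$ that have a version for which $t\mapsto h_t(x,y)$ is absolutely continuous for almost every $(x,y)$. We always work with this version and write $h'$ for its time derivative. The \emph{action} is
\begin{equation}
\label{Idef}
I(h):=\int_0^T\ddd t\int\cL(h_t,h'_t)\quad\text{if }h\in\mathcal{AC},\qquad I(h):=\infty\quad\text{otherwise}.
\end{equation}
Given $\tilde u\in\tilde\W$, define for $\tilde h\in\tilde D$
\begin{equation}
\label{Itilde}
\tilde I(\tilde h):=
\begin{cases}
\inf\{I(h)\colon h\text{ is a representative of }\tilde h\},&\tilde h_0=\tilde u,\\
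\infty,&\tilde h_0\neq\tilde u.
\end{cases}
\end{equation}

\begin{theorem}{\bf [Sample-path LDP]}
\label{thm:main}
Let $\tilde u\in\tilde\W$, and assume that $\delta_\square(\tilde f_{n,0},\tilde u)\to0$. Then $\tilde I$ is a good rate function on $\tilde D$, and
\begin{align}
\liminf_{n\to\infty}\frac1N\log\PP(\tilde f_n\in\mathcal O)&\geq-\inf_{\mathcal O}\tilde I
&&\forall\,\mathcal O\subseteq\tilde D\text{ open},\label{LB}\\
\limsup_{n\to\infty}\frac1N\log\PP(\tilde f_n\in\mathcal C)&\leq-\inf_{\mathcal C}\tilde I
&&\forall\,\mathcal C\subseteq\tilde D\text{ closed}.\label{UB}
\end{align}
Moreover, the level sets of $\tilde I$ are compact for $\delta^\infty_\square$, and the two bounds hold for all Borel sets that are open, respectively closed, for $\delta^\infty_\square$.
\end{theorem}

\noindent
The first assertion is \cite[Theorem 1.4]{BHM} (we follow the numbering of the 2020 preprint).

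\begin{remark}
{\rm Two conventions deserve comment. (i) The preprint defines the action with a prefactor $\frac12$. That normalisation belongs to the rate $n^2$. For the rate $\binom n2$ it must be dropped, as it is in the two-point rate function and in Lemma 2.7 of \cite{BHM}. (As a check, the empty graph stays empty with probability $\eee^{-\lambda TN}$, and $\cL(0,0)=\lambda$.) (ii) Equivalence of graphons is phrased in \cite{BHM} in terms of bijections. We read it as $\delta_\square=0$, which is what makes $\tilde\W$ the compact metric space used there.}
\end{remark}


\subsection{Discussion}
\label{S1.5}

The proof in \cite{BHM} begins with a two-point LDP on $\tilde\W$. This takes block approximations, a discretisation of the ways to match the blocks of two graphons, and a separate proof of lower semi-continuity. The result is iterated to a multi-point LDP and lifted to paths by the Dawson-G\"artner theorem and an exponential tightness criterion from \cite{FKu}. Finally, the rate function so obtained is identified with \eqref{Itilde}. This last stage involves exchanging a supremum over time grids with an infimum over representatives, as well as a case analysis of paths outside $\mathcal{AC}$.

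We bypass these stages, and neither use nor reprove the two-point and multi-point LDPs. Instead, we keep the vertex labels until the very end, and work with affine functionals $\Phi_{\bv}$ of the labelled path for which $\exp(N\Phi_{\bv}(f_n))$ has mean $\eee^{o(N)}$, whatever the initial graph.
\begin{itemize}
\item[$\circ$] The action is the supremum of these functionals.
\item[$\circ$] Tilting by one of them makes a prescribed path typical, which gives the lower bound.
\item[$\circ$] An event of probability $\eee^{-cN}$ contains a realisation on which any given finite number of them is at most $c+o(1)$, under all $n!$ labellings. We are therefore free to choose labels for which these realisations converge. The limit is a representative of action at most $c$. This gives the upper bound, and also the compactness of the level sets.
\end{itemize}
In particular, the rate function appears directly in the form \eqref{Itilde}, and no two graphons ever have to be matched.

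The ingredients have well-known sources. The combination of a regularity lemma with $\log n!=o(N)$, and the use of tilting with concentration in the cut distance, are due to \cite{CV}. The cumulant function \eqref{Jdef}, the tilt of a single time step and the counting of switches in Lemma~\ref{lem:osc} are taken from \cite{BHM}. Lemma~\ref{lem:sort} is a variant of the compactness argument of Lov\'asz and Szegedy \cite{LS}, whose extensions to decorated graphs can be found in \cite{LS2}, \cite{ADW}. Writing an action as a supremum over test functions, and regularising a path by convexity, are classical in hydrodynamic large deviations (see \cite{KOV}), and the proof of Proposition~\ref{prop:dual}(a) is the usual Hamilton-Jacobi verification argument (see \cite{FKu}). What we add is the way in which these are combined. Apart from (F1), (F2), Hoeffding's inequality and basic measure theory, everything is proved below.


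\subsection{Outline}
\label{S1.6}

Section~\ref{S2} introduces the functionals $\Phi_{\bv}$ and relates them to the process and to the action. Section~\ref{S3} derives Theorem~\ref{thm:main}.


\section{Test functionals}
\label{S2}

Section~\ref{S2.1} contains the definitions, Section~\ref{S2.2} two estimates for the process, and Section~\ref{S2.3} a dual formula for the action.


\subsection{Definitions}
\label{S2.1}

For $t\geq0$, $v\in\mathbb R$ and $a\in[0,1]$, put
\begin{equation}
\label{Jdef}
J_{t,v}(a):=a\log(1-p_{11,t}+p_{11,t}\eee^v)+(1-a)\log(1-p_{01,t}+p_{01,t}\eee^v),
\end{equation}
and $M_{t,v}(a):=\partial_vJ_{t,v}(a)$. Both are affine in $a$, and $J_{t,v}(\xi)=\log\EE[\eee^{vX_e(t)}\mid X_e(0)=\xi]$ for $\xi\in\{0,1\}$. For $t>0$, the map $v\mapsto M_{t,v}(a)$ is a convex combination of two logistic functions. Hence it is $1$-Lipschitz and strictly increasing, and it tends to $0$ and $1$ as $v\to-\infty$ and $v\to\infty$, uniformly in $a$.

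For $k\in\NN$, we write $\Delta=T/k$ and $t_i=i\Delta$, suppressing the dependence on $k$. A \emph{test} is a vector $\bv=(v_1,\dots,v_k)$, of any length $k$, of bounded symmetric measurable functions on $[0,1]^2$. For a path $h$ in $\W$, define
\begin{equation}
\label{Phidef}
\Phi_{\bv}(h):=\sum_{i=1}^k\int\big[v_ih_{t_i}-J_{\Delta,v_i}(h_{t_{i-1}})\big].
\end{equation}

\begin{lemma}{\bf [Cut convergence]}
\label{lem:cut}
\begin{itemize}
\item[\rm(a)] If $g_n\to g$ in $(\W,d_\square)$ and $\phi$ is bounded and measurable, then $\|\phi(g_n-g)\|_\square\to0$. Consequently, $\Phi_{\bv}(h)$ is a $d_\square$-continuous function of $(h_{t_0},\dots,h_{t_k})$.
\item[\rm(b)] The space $(\W,d_\square)$ is complete.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The claim is clear when $\phi$ is the indicator of a rectangle. It extends by linearity and $L^1$-approximation, because $|g_n-g|\leq1$. The functional $\Phi_{\bv}(h)$ has the form $\text{const}+\sum_{i=0}^k\int\phi_ih_{t_i}$ with bounded $\phi_i$.

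(b) A Cauchy sequence $(g_n)$ has a weak $L^2$-limit point $g\in\W$. Testing against indicators of product sets gives $d_\square(g_n,g)\leq\sup_{m\geq n}d_\square(g_n,g_m)\to0$.
\end{proof}


\subsection{Two estimates for the process}
\label{S2.2}

Given a test $\bv$, let $v_{i,e}$ be the value of $v_i^{(n)}$ on the two grid squares that represent the pair $e$, and put
\begin{equation}
\label{Zdef}
Z_{n,\bv}:=\prod_e\prod_{i=1}^k\exp\big[v_{i,e}X_e(t_i)-J_{\Delta,v_{i,e}}(X_e(t_{i-1}))\big].
\end{equation}

\begin{lemma}{\bf [Exponential martingale]}
\label{lem:mart}
$\EE[Z_{n,\bv}]=1$, and $|N^{-1}\log Z_{n,\bv}-\Phi_{\bv}(f_n)|\leq\varepsilon_n(\bv)$ for constants $\varepsilon_n(\bv)\to0$ that do not depend on $G_n(0)$.
\end{lemma}

\begin{proof}
The factor with index $(e,i)$ has conditional mean $1$ given the past up to time $t_{i-1}$, and the edges are independent. This gives the first claim. For $a,w\in[0,1]$, the map $v\mapsto vw-J_{\Delta,v}(a)$ is $1$-Lipschitz and vanishes at $0$. Hence, replacing each $v_i$ by $v_i^{(n)}$ changes $\Phi_{\bv}(f_n)$ by at most $\sum_i\|v_i^{(n)}-v_i\|_1$. After this replacement, the off-diagonal squares contribute $2n^{-2}\log Z_{n,\bv}$ and the diagonal squares at most $C/n$ in absolute value, where $C=\sum_i\|v_i\|_\infty$. Since $|\log Z_{n,\bv}|\leq CN$, we may take $\varepsilon_n(\bv)=\sum_i\|v_i^{(n)}-v_i\|_1+2C/n$.
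\end{proof}

Between the grid times we control a path through
\begin{equation}
\omega_k(h):=\max_{1\leq i\leq k}\ \sup_{t\in[t_{i-1},t_i]}\|h_t-h_{t_{i-1}}\|_1 .
\end{equation}
A path $h\in\mathcal{AC}$ is continuous in $L^1$ by dominated convergence, so that $\omega_k(h)\to0$ as $k\to\infty$.

\begin{lemma}{\bf [Oscillations]}
\label{lem:osc}
For every $\varepsilon>0$,
\begin{equation}
\lim_{k\to\infty}\limsup_{n\to\infty}\frac1N\log\PP\big(\omega_k(f_n)>\varepsilon\big)=-\infty .
\end{equation}
\end{lemma}

\begin{proof}
If $\omega_k(f_n)>\varepsilon$, then more than $\varepsilon N$ edges switch during one of the $k$ time intervals. In a given interval the edges switch independently, each with probability at most $\rho\Delta$. Summing over the interval and the set of edges, we get the bound $k\,2^N(\rho\Delta)^{\varepsilon N}$ as soon as $\rho\Delta\leq1$.
\end{proof}


\subsection{Dual formula for the action}
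\label{S2.3}

Let $\cV$ be the countable set of tests whose length $k$ is a power of $2$ and whose components take a constant rational value on each grid square of side $1/k$.

\begin{proposition}{\bf [Duality]}
\label{prop:dual}
Let $h$ be a path in $\W$.
\begin{itemize}
\item[\rm(a)] $\Phi_{\bv}(h)\leq I(h)$ for every test $\bv$.
\item[\rm(b)] If $h$ is $d_\square$-continuous, then $I(h)\leq\sup_{\bv\in\cV}\Phi_{\bv}(h)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) We may assume that $h\in\mathcal{AC}$. Let $a\colon[0,\Delta]\to[0,1]$ be absolutely continuous, and let $v\in\mathbb R$. Put $w_\xi(s):=\exp J_{\Delta-s,v}(\xi)$ for $\xi\in\{0,1\}$, and $\theta:=\log(w_1/w_0)$. The backward equations $w_0'=\lambda(w_0-w_1)$ and $w_1'=\mu(w_1-w_0)$ give, for almost all $s$,
\begin{equation}
\frac{\ddd}{\ddd s}\big[a\log w_1+(1-a)\log w_0\big]=\theta a'-\cH(a,\theta)\leq\cL(a,a').
\end{equation}
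Integration yields $va(\Delta)-J_{\Delta,v}(a(0))\leq\int_0^\Delta\ddd s\,\cL(a,a')$. Apply this to $a(s)=h_{t_{i-1}+s}(x,y)$ and $v=v_i(x,y)$, sum over $i$, and integrate over $(x,y)$.

\medskip\noindent
(b) Suppose that $c:=\sup_{\bv\in\cV}\Phi_{\bv}(h)<\infty$. The proof has 3 steps.

\step{1} By \eqref{ptdef} and $\log(1+x)\leq x$,
\begin{equation}
\label{JH}
\begin{aligned}
J_{\Delta,v}(a)-va&=a\log\big(1+\mu\tau_\Delta(\eee^{-v}-1)\big)+(1-a)\log\big(1+\lambda\tau_\Delta(\eee^{v}-1)\big)\\
&\leq\tau_\Delta\,\cH(a,v).
\end{aligned}
\end{equation}
Take $k=2^m$, and note that $\kappa_m:=\tau_\Delta/\Delta\in(0,1]$ tends to $1$ as $m\to\infty$. Define functions $a_m,b_m$ on $\Omega:=(0,T]\times[0,1]^2$ by
\begin{equation}
a_m(t):=h^{(k)}_{t_{i-1}},\qquad b_m(t):=\Delta^{-1}\big(h^{(k)}_{t_i}-h^{(k)}_{t_{i-1}}\big),\qquad t\in(t_{i-1},t_i].
\end{equation}
They are constant on the \emph{cells} $(t_{i-1},t_i]\times B$, with $B$ a grid square of side $1/k$. View a test $\bv\in\cV$ of length $k$ as the function $v$ on $\Omega$ that equals $v_i$ during $(t_{i-1},t_i]$. Since $\cH$ is affine in $a$, \eqref{JH} gives $c\geq\Phi_{\bv}(h)\geq\int_\Omega[vb_m-\kappa_m\cH(a_m,v)]$. Optimising the value of $v$ in each cell, which can be done symmetrically because $a_m$ and $b_m$ are symmetric, we obtain
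\begin{equation}
\label{Lm}
\kappa_m\int_\Omega\cL(a_m,b_m/\kappa_m)\leq c .
\end{equation}

\step{2} For $\theta>0$, the choice $v=\pm\theta$ in \eqref{HLdef} shows that $\cL(a,b)\geq\theta|b|-\rho\eee^\theta$. As $\cL\geq0$, \eqref{Lm} implies that $\int_A|b_m|\leq(c+\rho\eee^\theta\,\mathrm{Leb}(A))/\theta$ for all measurable $A\subseteq\Omega$. Thus, $(b_m)$ is uniformly integrable. It is also a martingale for the filtration generated by the cells, because the integral of $b_{m'}$ over $(t_{i-1},t_i]\times B$ equals $\int_B(h_{t_i}-h_{t_{i-1}})$ for all $m'\geq m$. Hence $b_m$ converges to some $b$, almost everywhere and in $L^1(\Omega)$, and
\begin{equation}
\int_B(h_t-h_0)=\int_0^t\ddd s\int_Bb(s)
\end{equation}
for all dyadic squares $B$ and all dyadic $t/T$. By the continuity of $h$, this extends to all $t$. So for every $t$ we have $h_t=h_0+\int_0^t\ddd s\,b(s)$ almost everywhere, which means that $h\in\mathcal{AC}$ and $h'=b$.

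\step{3} For every $t$, $\|a_m(t)-h_t\|_1\leq\omega_k(h)+\|h_t^{(k)}-h_t\|_1\to0$. Hence $a_m\to h$ in $L^1(\Omega)$, and almost everywhere along a subsequence. Because $\cL$ is non-negative and lower semi-continuous, Fatou's lemma turns \eqref{Lm} into $I(h)\leq c$.
\end{proof}


\section{Proof of the sample-path LDP}
\label{S3}

We prove a local lower bound in Section~\ref{S3.1} and a sequential form of the upper bound in Section~\ref{S3.2}, and combine them in Section~\ref{S3.3}. Throughout, $\delta_\square(\tilde f_{n,0},\tilde u)\to0$.


\subsection{Lower bound}
\label{S3.1}

\begin{proposition}{\bf [Local lower bound]}
\label{prop:low}
For all $\tilde h\in\tilde D$ and $\varepsilon>0$,
\begin{equation}
\liminf_{n\to\infty}\frac1N\log\PP\big(\delta^\infty_\square(\tilde f_n,\tilde h)\leq\varepsilon\big)\geq-\tilde I(\tilde h).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\tilde I(\tilde h)<\infty$. Let $h$ be any representative with $I(h)<\infty$. Relabelling $G_n(0)$ does not affect the law of $\tilde f_n$, so by (F2) we may assume that $d_\square(f_{n,0},h_0)\to0$. It suffices to show that, for every $\varepsilon>0$,
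\begin{equation}
\label{lowgoal}
\liminf_{n\to\infty}\frac1N\log\PP\Big(\sup_{t\in[0,T]}d_\square(f_{n,t},h_t)\leq3\varepsilon\Big)\geq-I(h).
\end{equation}
The proof has 4 steps.

\step{1} We first move $h$ away from $0$ and $1$. The path $z_t:=h_0\,p_{11,t}+(1-h_0)\,p_{01,t}$ solves $z'=\lambda(1-z)-\mu z=\partial_v\cH(z,0)$. As $\cH$ is convex in $v$, this gives $I(z)=0$. For $\eta\in(0,1)$, the path $(1-\eta)h+\eta z$ starts at $h_0$, stays within distance $\eta$ of $h$, and has action at most $I(h)$ by the convexity of $\cL$. Since $p_{01,t}\leq z_t\leq p_{11,t}$, it is therefore enough to prove \eqref{lowgoal} when $h_t$ is bounded away from $0$ and $1$ for each $t>0$.

\step{2} Use Lemma~\ref{lem:osc} to fix $k$ such that
\begin{equation}
\label{kchoice}
\omega_k(h)\leq\varepsilon,\qquad\limsup_{n\to\infty}\frac1N\log\PP\big(\omega_k(f_n)>\varepsilon\big)\leq-I(h)-1 .
\end{equation}
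By Step 1 and the properties of $M$ listed in Section~\ref{S2.1}, the pointwise equations
\begin{equation}
\label{tilt}
M_{\Delta,v_i}(h_{t_{i-1}})=h_{t_i},\qquad 1\leq i\leq k,
\end{equation}
have unique solutions $v_i$, and these are bounded, symmetric and measurable. Let $\bv=(v_1,\dots,v_k)$, and let $\QQ_n$ be the probability measure with density $Z_{n,\bv}$ with respect to $\PP$. By the product form of \eqref{Zdef}, under $\QQ_n$ the edges are still independent, and the conditional mean of $X_e(t_i)$ given $X_e(t_{i-1})$ is $M_{\Delta,v_{i,e}}(X_e(t_{i-1}))$.

\step{3} We claim that $d_\square(f_{n,t_i},h_{t_i})\to0$ in $\QQ_n$-probability for $0\leq i\leq k$. Let $q_{n,i}\in\W$ be the mean of $f_{n,t_i}$ under $\QQ_n$. Because $M$ is affine in $a$, we have $q_{n,i}=M_{\Delta,v_i^{(n)}}(q_{n,i-1})$ off the diagonal squares. Subtracting \eqref{tilt}, and using that $M$ is $1$-Lipschitz in $v$, we get
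\begin{equation}
d_\square(q_{n,i},h_{t_i})\leq\tfrac1n+\|v_i^{(n)}-v_i\|_1+\|\phi_i\,(q_{n,i-1}-h_{t_{i-1}})\|_\square
\end{equation}
with $\phi_i:=M_{\Delta,v_i}(1)-M_{\Delta,v_i}(0)$. Since $q_{n,0}=f_{n,0}\to h_0$, Lemma~\ref{lem:cut}(a) and induction on $i$ show that $d_\square(q_{n,i},h_{t_i})\to0$.

The difference $f_{n,t_i}-q_{n,i}$ is constant on the grid squares of side $1/n$, so its cut norm is attained at one of the $4^n$ pairs of sets of vertices. For each pair, the integral is a sum of $N$ independent centred random variables, each ranging over an interval of length at most $2/n^2$. Hoeffding's inequality gives
\begin{equation}
\QQ_n\big(d_\square(f_{n,t_i},q_{n,i})>\eta\big)\leq2\cdot4^n\,\eee^{-\eta^2n^2}\to0\qquad\forall\,\eta>0,
\end{equation}
which proves the claim.

\step{4} By Step 3 and Lemmas~\ref{lem:cut}(a) and~\ref{lem:mart}, $N^{-1}\log Z_{n,\bv}\to\Phi_{\bv}(h)$ in $\QQ_n$-probability. By Proposition~\ref{prop:dual}(a), the limit is at most $I(h)$. Hence, for $\eta\in(0,1)$, the event
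\begin{equation}
E_n:=\Big\{\max_{0\leq i\leq k}d_\square(f_{n,t_i},h_{t_i})\leq\varepsilon,\ \log Z_{n,\bv}\leq N(I(h)+\eta)\Big\}
\end{equation}
satisfies $\QQ_n(E_n)\to1$ and $\PP(E_n)\geq\eee^{-N(I(h)+\eta)}\,\QQ_n(E_n)$. By \eqref{kchoice}, the event $\{\omega_k(f_n)>\varepsilon\}$ has negligible probability in comparison, and on the remainder of $E_n$ we have $\sup_td_\square(f_{n,t},h_t)\leq3\varepsilon$. Letting $\eta\downarrow0$, we obtain \eqref{lowgoal}.
\end{proof}


\subsection{Upper bound}
\label{S3.2}

The following deterministic lemma lets us choose one labelling for countably many graphs at once.

\begin{lemma}{\bf [Sorting the vertices]}
\label{lem:sort}
For each $j\in\NN$, let $g_{j,1},g_{j,2},\dots$ be empirical graphons of graphs on a common vertex set $[n_j]$. Then there are permutations $\pi_j$ of $[n_j]$, and a subsequence of indices $j$, along which $g_{j,\ell}^{\pi_j}$ converges in $(\W,d_\square)$ for every $\ell\in\NN$.
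\end{lemma}

\begin{proof}
Enumerate $\NN^2$ as $(\ell_s,r_s)_{s\in\NN}$, and put $K_s:=K(1/r_s)$. For each $j$ and $s$, apply (F1) to $g_{j,\ell_s}$ with $\varepsilon=1/r_s$, and let $c_{j,s}(x)\in[K_s]$ be the number of the class that contains the vertex $x$. Let $\pi_j$ arrange the vertices in lexicographic order of their sequences $(c_{j,1}(x),c_{j,2}(x),\dots)$.

After this relabelling, vertices whose first $s$ entries agree are consecutive. Therefore $g_{j,\ell_s}^{\pi_j}$ lies within $d_\square$-distance $1/r_s$ of a graphon that is constant on the products of some partition of $[0,1]$ into at most $K_1\cdots K_s$ intervals. The set of such graphons does not depend on $j$. It is compact in $L^1$, being a continuous image of the compact set of possible endpoints and values. Hence $\{g_{j,\ell}^{\pi_j}\colon j\in\NN\}$ is totally bounded for every $\ell$. Lemma~\ref{lem:cut}(b) and a diagonal argument finish the proof.
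\end{proof}

\begin{proposition}{\bf [Sequential upper bound]}
\label{prop:up}
Let $c\in[0,\infty)$, let $n_1<n_2<\cdots$, and let $A_1,A_2,\ldots\subseteq\tilde D$ be Borel sets such that
\begin{equation}
\label{uphyp}
\liminf_{r\to\infty}\binom{n_r}{2}^{-1}\log\PP(\tilde f_{n_r}\in A_r)\geq-c .
\end{equation}
Then there are $r_1<r_2<\cdots$, paths $\tilde g^j\in A_{r_j}$ and a path $\tilde h\in\tilde D$ such that $\delta^\infty_\square(\tilde g^j,\tilde h)\to0$ and $\tilde I(\tilde h)\leq c$.
\end{proposition}

\begin{proof}
The proof has 3 steps.

\step{1} Enumerate $\cV=\{\bv^1,\bv^2,\dots\}$. For each $\ell\in\NN$, use Lemma~\ref{lem:osc} to fix $k_\ell$ such that $\PP(\omega_{k_\ell}(f_n)>1/\ell)\leq\eee^{-(c+1)N}$ for all large $n$. Call a realisation $g$ of $f_n$ \emph{$j$-regular} when
\begin{equation}
\label{regular}
\omega_{k_\ell}(g)\leq1/\ell,\qquad\Phi_{\bv^\ell}(g^\pi)\leq c+1/j,
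\end{equation}
for all $\ell\leq j$ and all permutations $\pi$ of $[n]$, where $g^\pi:=(g_t^\pi)_{t\in[0,T]}$. For fixed $\pi$, the process $f_n^\pi$ follows the same dynamics as $f_n$, from a relabelled initial graph. So Lemma~\ref{lem:mart} and Markov's inequality give, for fixed $j$ and large $n$,
\begin{equation}
\begin{aligned}
\PP(f_n\text{ is not $j$-regular})
&\leq\sum_{\ell=1}^j\Big[\eee^{-(c+1)N}+n!\,\eee^{-N(c+1/j-\varepsilon_n(\bv^\ell))}\Big]\\
&=\eee^{-(c+1/j)N+o(N)}.
\end{aligned}
\end{equation}
By \eqref{uphyp}, for $n=n_r$ with $r$ large this is smaller than $\PP(\tilde f_{n_r}\in A_r)$. We can thus select $r_1<r_2<\cdots$ and $j$-regular realisations $g^j$ of $f_{n_{r_j}}$ with $\tilde g^j\in A_{r_j}$.

\step{2} Replacing $g^j$ by $(g^j)^{\pi_j}$ changes neither $\tilde g^j$ nor \eqref{regular}. By Lemma~\ref{lem:sort}, after such a replacement and passage to a subsequence, $g^j_t$ converges in $d_\square$ whenever $t/T$ is rational. For $j,j'\geq\ell$, \eqref{regular} gives
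\begin{equation}
\sup_{t\in[0,T]}d_\square(g^j_t,g^{j'}_t)\leq\frac2\ell+\max_{0\leq i\leq k_\ell}d_\square\big(g^j_{iT/k_\ell},g^{j'}_{iT/k_\ell}\big).
\end{equation}
Hence $(g^j)$ is uniformly Cauchy and, by Lemma~\ref{lem:cut}(b), converges uniformly to a path $h$ in $(\W,d_\square)$. This path is continuous, because \eqref{regular} implies that $d_\square(h_s,h_t)\leq3/\ell$ for $|s-t|\leq T/k_\ell$.

\step{3} By \eqref{regular} and Lemma~\ref{lem:cut}(a), $\Phi_{\bv}(h)\leq c$ for all $\bv\in\cV$. Proposition~\ref{prop:dual}(b) yields $I(h)\leq c$. Finally, $\delta^\infty_\square(\tilde g^j,\tilde h)\to0$, and in particular $\tilde h_0=\lim_j\tilde f_{n_{r_j},0}=\tilde u$. Hence $\tilde I(\tilde h)\leq c$.
\end{proof}


\subsection{Completion of the proof}
\label{S3.3}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The uniform topology is finer than the Skorohod topology, so it suffices to prove the assertions for $\delta^\infty_\square$.

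\medskip\noindent
\emph{Lower bound.} An open set contains a ball around each of its points, so \eqref{LB} follows from Proposition~\ref{prop:low}.

\medskip\noindent
\emph{Upper bound.} Suppose that the left-hand side of \eqref{UB} equals $-c>-\infty$. Apply Proposition~\ref{prop:up} with $A_r=\mathcal C$, along a subsequence that realises the limit superior. The resulting path $\tilde h$ lies in the closed set $\mathcal C$, and so $\inf_{\mathcal C}\tilde I\leq c$.

\medskip\noindent
\emph{Level sets.} Let $\tilde I(\tilde h^r)\leq c<\infty$ for all $r\in\NN$, and let $A_r$ be the closed ball of radius $1/r$ around $\tilde h^r$. By Proposition~\ref{prop:low}, we can choose $n_1<n_2<\cdots$ such that \eqref{uphyp} holds. Proposition~\ref{prop:up} then shows that a subsequence of $(\tilde h^r)$ converges to a path $\tilde h$ with $\tilde I(\tilde h)\leq c$. Thus, the level sets of $\tilde I$ are compact, and in particular $\tilde I$ is lower semi-continuous. Since $\tilde I$ vanishes at the class of the path $t\mapsto u\,p_{11,t}+(1-u)\,p_{01,t}$, it is not identically infinite.
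\end{proof}


\end{document}
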